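\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Invariant subalgebras of affine group factors]
{Invariant subalgebras of affine group factors:\\
a short proof of the Jiang--Xu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Xu classified the conjugation-invariant von Neumann subalgebras of
$L(k\rtimes k^*)$ for a countable field $k$ of characteristic zero. They
deduced that a group factor can have any prescribed number $n\geq1$ of
invariant subalgebras not arising from subgroups. We give a two-page proof
that uses only Fourier expansions and the basic properties of conditional
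expectations. It applies to $k^d\rtimes\GL_d(k)$ for every $d\geq 1$ and every
countably infinite field $k$. In particular, it gives non-amenable examples
for every $n$, where Jiang and Xu obtained even $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group. A unital von Neumann subalgebra
$A\subseteq L(G)$ is \emph{invariant} if $\gamma A\gamma^{-1}=A$ for all
$\gamma\in G$. An invariant subalgebra is \emph{exotic} if it is not of the
form $L(N)$ for a subgroup $N\leq G$. Groups with no exotic subalgebras have
the \emph{ISR property} of Amrutam and Jiang \cite{AJ}.

\subsection*{Known results}
Amrutam, Dudko, Jiang and Skalski found a group with exactly one exotic
subalgebra \cite[Theorem B]{ADJS}. Jiang--Liu \cite{JLiu} and Jiang--Li
\cite{JLi} classified the invariant subalgebras for
$\mathbb Z^d\rtimes \mathrm{SL}_d(\mathbb Z)$, $d\geq2$, where infinitely many
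are exotic. Jiang and Xu then classified them for $k\rtimes k^*$, with $k$ a
countable field of characteristic zero \cite[Theorem 4.9]{JX}. From this they
obtained, for each $n\geq1$, an amenable i.c.c.\ group with exactly $n$ exotic
subalgebras and a non-amenable one with exactly $2n$ \cite[Theorem A]{JX}.

To our knowledge, theirs is the only proof of these two theorems. It has four
main ingredients.
\begin{enumerate}
\item[(a)] Invariant subalgebras of $L(k)$ are found from the measure
classification of Bj\"orklund and Fish \cite{BF} and Veech's theorem on
factors of $2$-simple actions.
\item[(b)] Invariant subfactors are found from the splitting theorem of
Chifan, Das and Sun \cite{CDS} and the character method of Dudko and Jiang
\cite{DJ}.
\item[(c)] The remaining subalgebras are found by a long case analysis of
Fourier coefficients, based on trigonometric identities for roots of unity.
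The authors leave open whether the hardest step, \cite[Lemma 4.7]{JX}, has a
more conceptual proof.
\item[(d)] The non-amenable examples also use Osin's groups with two conjugacy
classes, their ISR property, and the Ge--Kadison splitting theorem.
\end{enumerate}

\subsection*{What is new}
We prove both theorems, in a stronger form, without any of (a)--(d). For a
subgroup $F\leq k^*$, let $L(k^d)^F$ be the fixed point algebra for the action
of $F$ by scalar multiplication.

\begin{theorem}\label{thm}
Let $k$ be a countably infinite field, let $d\geq1$, and let
$G=k^d\rtimes\GL_d(k)$. Then $G$ is i.c.c., and the invariant von Neumann
subalgebras of $L(G)$ are exactly
\[
\C,\qquad L(k^d)^F\quad(F\leq k^*\text{ finite}),\qquad
L(k^d\rtimes H)\quad(H\trianglelefteq\GL_d(k)).
\]
The map $F\mapsto L(k^d)^F$ is a bijection from the non-trivial finite
subgroups of $k^*$ onto the exotic subalgebras.
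\end{theorem}

\begin{corollary}\label{cor}
For every $n\geq1$ there are an amenable and a non-amenable countable i.c.c.\
group, each with exactly $n$ exotic subalgebras.
\end{corollary}

The case $d=1$, $\operatorname{char}k=0$ of Theorem~\ref{thm} is
\cite[Theorem 4.9]{JX}, and Corollary~\ref{cor} contains both parts of
\cite[Theorem A]{JX}. Positive characteristic, $d\geq2$, and non-amenable
examples with $n$ odd are not covered by \cite{JX}.

There are two new steps. First, computing one weak limit in two ways shows
that every invariant $A\neq\C$ meets $L(k^d)$ in some $L(k^d)^F$. This replaces
(a). Second, we apply this fact to the relative commutant of $A$ as well as to
$A$, and find that $A$ either contains $L(k^d)$ or is contained in it. This
makes (b) and (c) unnecessary. Taking $d=2$ replaces (d).

The groups $k\rtimes k^*$ and the choice of cyclotomic fields come from
\cite{JX}. The facts in Section~\ref{sec:prelim} are standard; see
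\cite[Section 2]{ADJS}. Step 2 of Lemma~\ref{lem} is a direct form of a known
vanishing trick for characters; see \cite[Lemma 2.7]{DJ}. For $d=1$ and
$A\subseteq L(k)$, the statement of Lemma~\ref{lem} goes back to
\cite[Remark 1.4]{BF}. All of these are proved below, and no result from the
references is used.

\section{Notation and standard facts}\label{sec:prelim}

Put $V=k^d$, $M=L(G)$ and $D=L(V)$. We identify elements of $G$ with their
canonical unitaries and write them as $u_pv_g$, with $p\in V$ and
$g\in\GL(V)$. Thus $u_pu_q=u_{p+q}$ and $v_gu_pv_g^*=u_{gp}$. We view $k^*$ as
the scalar matrices. For $r\in k^*$, let $\sigma_r$ be conjugation by $v_r$ on
$D$, so that $\sigma_r(u_p)=u_{rp}$. We regard $M$ as a subspace of
$\ell^2(G)$, with inner product $\langle x,y\rangle=\tau(y^*x)$, where $\tau$
is the canonical trace.

If $\gamma=u_pv_g$ with $g\neq1$, then
\begin{equation}\label{eq:conj}
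u_q\gamma u_q^*=u_{(1-g)q}\,\gamma\quad(q\in V),
\qquad\text{and $(1-g)V$ is infinite.}
\end{equation}
Each $u_p\neq1$ has the infinitely many conjugates $u_{rp}$, $r\in k^*$. So $G$
is i.c.c. If $x\in M$ commutes with a subgroup $S\leq G$, its Fourier
coefficients are constant on the orbits of $S$ acting by conjugation. Being
square-summable, they vanish on the infinite orbits. Taking $S=V$ and $S=k^*$
gives
\begin{equation}\label{eq:masa}
D'\cap M=D,\qquad D^{k^*}=\C .
\end{equation}

Let $A\subseteq M$ be invariant, and let $E\colon M\to A$ be the
trace-preserving conditional expectation. It is $A$-bimodular, and it is the
restriction to $M$ of the orthogonal projection onto the closure of $A$ in
$\ell^2(G)$. For $\gamma\in G$ and $x\in M$ we have
\begin{gather}
E(\gamma x\gamma^{-1})=\gamma E(x)\gamma^{-1},\label{eq:equiv}\\
\gamma^{-1}E(\gamma)\in A'\cap M.\label{eq:comm}
\end{gather}
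Indeed, \eqref{eq:equiv} holds because conjugation by $\gamma$ is a unitary of
$\ell^2(G)$ mapping $A$ onto itself. For \eqref{eq:comm}, note that for
$a\in A$,
\[
E(\gamma)a=E(\gamma a)=E\big((\gamma a\gamma^{-1})\gamma\big)
=\gamma a\gamma^{-1}E(\gamma).
\]

\section{The expectation of a translation}

\begin{lemma}\label{lem}
Let $A\neq\C$ be an invariant subalgebra of $M$. Then there is a finite
subgroup $F\leq k^*$ such that
\[
E(u_p)=\frac1{|F|}\sum_{f\in F}u_{fp}\quad(p\in V)
\qquad\text{and}\qquad A\cap D=D^F.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: there is $c\in\ell^2(k^*)$ such that}
\begin{equation}\label{eq:c}
E(u_p)=\sum_{s\in k^*}c_s\,u_{sp}\qquad\text{for all }p\neq0.
\end{equation}
Fix $p\neq0$. By \eqref{eq:equiv}, $E(u_p)$ commutes with $V$, so it lies in
$D$. It also commutes with the stabilizer of $p$ in $\GL(V)$. The set
$V\setminus kp$ is empty if $d=1$, and is a single infinite orbit of this
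stabilizer if $d\geq2$. Hence $E(u_p)$ is supported on $kp$. It has trace
zero, so \eqref{eq:c} holds for this $p$. Conjugating by $\GL(V)$ gives
\eqref{eq:c} for every $p\neq0$, with the same $c$.

\smallskip
\emph{Step 2: $c\neq0$.}
Suppose that $c=0$. Then $\tau(b^*u_pa)=\tau(b^*E(u_p)a)=0$ for $a,b\in A$ and
$p\neq0$, so the subspaces $u_p^*A$, $p\in V$, are pairwise orthogonal. The
projection of $\gamma\in G$ onto the closure of $u_p^*A$ is
$u_p^*E(u_p\gamma)$. Bessel's inequality gives
\[
\sum_{p\in V}\|E(u_p\gamma)\|_2^2\leq1 .
\]
If $\gamma\notin V$, infinitely many of these terms equal $\|E(\gamma)\|_2^2$,
by \eqref{eq:conj} and \eqref{eq:equiv}. So $E(\gamma)=0$. Thus $E$ vanishes
on all of $G\setminus\{1\}$, which contradicts $A\neq\C$.

\smallskip
\emph{Step 3: if $c_r\neq0$, then $\sigma_r$ fixes $A\cap D$ pointwise.}
Below, $q\to\infty$ means that $q$ leaves every finite subset of $V$, and
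limits of vectors are weak limits in $\ell^2(V)$. For $q\neq0$ put
\[
w_q=u_{-rq}E(u_q)=\sum_{s\in k^*}c_s\,u_{(s-r)q}.
\]
The coefficient of $w_q$ at $0$ is $c_r$. Its coefficient at a fixed $t\neq0$
is $c_s$ if $q=(s-r)^{-1}t$ for some $s\in k^*\setminus\{r\}$, and is zero
otherwise. This coefficient is square-summable as a function of $q$, so it
tends to $0$. Since $\|w_q\|_2\leq1$, we get $w_q\to c_r1$ as $q\to\infty$.

It follows that
\begin{equation}\label{eq:limit}
u_{-rq}E(u_qy)\longrightarrow c_r\,\sigma_r(y)\qquad\text{for every }y\in D.
\end{equation}
Indeed, for $y=u_p$ and $q\neq-p$ the left side is $u_{rp}w_{q+p}$, which
tends to $c_ru_{rp}$. The general case follows because both sides are linear
$\|\cdot\|_2$-contractions in $y$, and the $u_p$ span a dense subspace.

If $y\in A\cap D$, then by bimodularity the left side of \eqref{eq:limit}
equals $w_qy$, which tends to $c_ry$. Comparing the two limits gives
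$\sigma_r(y)=y$.

\smallskip
\emph{Step 4: conclusion.}
Let $F=\{r\in k^*:c_r\neq0\}$, which is non-empty by Step 2. Fix $p\neq0$.
Step 3, applied to $y=E(u_p)$, gives
\[
c_{rs}=c_s\qquad(r\in F,\ s\in k^*).
\]
So $F$ is closed under multiplication, and $c$ is constant on $F$, with value
$c_1$. As $c\in\ell^2(k^*)$, the set $F$ is finite, and hence a subgroup. Now
$E(u_p)=c_1\sum_{f\in F}u_{fp}$, and $E^2=E$ forces $c_1=1/|F|$. Therefore
$E|_D=|F|^{-1}\sum_{f\in F}\sigma_f$. Taking fixed points of this map gives
$A\cap D=D^F$.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem~\ref{thm}]
The listed algebras are invariant: $V\rtimes H$ is normal in $G$, and the
conjugation action of $G$ on $D$ commutes with every $\sigma_r$. Conversely,
let $A\neq\C$ be invariant, and let $F$ be given by Lemma~\ref{lem}.

\smallskip
\emph{Case 1: $F=\{1\}$.}
Then $D\subseteq A$. Let $g\in\GL(V)$. By \eqref{eq:comm}, the element
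$v_g^*E(v_g)$ commutes with $D$. By \eqref{eq:equiv}, it commutes with every
$v_r$, $r\in k^*$, because $v_g$ does. So it is a scalar, by \eqref{eq:masa}.
Hence either $v_g\in A$ or $E(v_g)=0$. The set $H=\{g:v_g\in A\}$ is a normal
subgroup of $\GL(V)$, and $E(u_pv_g)=u_pE(v_g)$ equals $u_pv_g$ for $g\in H$
and $0$ for $g\notin H$. Thus $A=L(V\rtimes H)$.

\smallskip
\emph{Case 2: $F\neq\{1\}$.}
Fix $p\neq0$. By \eqref{eq:comm}, the invariant subalgebra $A'\cap M$ contains
the non-scalar element
\[
z=u_p^*E(u_p)=\frac1{|F|}\sum_{f\in F}u_{(f-1)p}\in D .
\]
Lemma~\ref{lem}, applied to $A'\cap M$, gives $A'\cap D=D^K$ for a finite
subgroup $K\leq k^*$. Let $r\in K$. Since $\sigma_r(z)=z$, multiplication by
$r$ permutes the set $\{f-1:f\in F\}$, and so fixes its sum
\[
\sum_{f\in F}(f-1)=-|F|\cdot1_k .
\]
Here $\sum_{f\in F}f=0$, because this sum is unchanged on multiplying by an
element of $F\setminus\{1\}$. Also $|F|\cdot1_k\neq0$: in characteristic
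$\ell>0$ we have $x^\ell-1=(x-1)^\ell$, so $F$ has no element of order $\ell$,
and $\ell$ does not divide $|F|$. Hence $r=1$.

Thus $K=\{1\}$, which means that $D\subseteq A'$. By \eqref{eq:masa} we get
$A\subseteq D$, and so $A=A\cap D=D^F$.

\smallskip
It remains to identify the exotic subalgebras. Let $F\neq\{1\}$ be finite and
let $p\neq0$. The algebra $D^F$ contains $x=\sum_{f\in F}u_{fp}$ but not $u_p$,
whereas any $L(N)$ containing $x$ contains $u_p$. So $D^F$ is exotic. Finally,
$\sigma_r(x)=x$ only for $r\in F$. Hence $F$ is the pointwise stabilizer of
$D^F$ in $k^*$, and distinct subgroups give distinct algebras.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $k=\Q(\zeta)$, where $\zeta$ is a primitive $2^n$-th root of unity. If
$F\leq k^*$ is finite, then $F\langle\zeta\rangle$ is cyclic of order $2^ab$,
with $a\geq n$ and $b$ odd. Comparing degrees of cyclotomic fields gives
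\[
2^{a-1}\varphi(b)=\varphi(2^ab)\leq[k:\Q]=2^{n-1},
\]
where $\varphi$ is Euler's function. So $a=n$ and $b=1$, that is,
$F\leq\langle\zeta\rangle$. Therefore $k^*$ has exactly $n$ non-trivial finite
subgroups.

By Theorem~\ref{thm}, the group $k^d\rtimes\GL_d(k)$ is i.c.c.\ and has exactly
$n$ exotic subalgebras. For $d=1$ it is metabelian, hence amenable. For $d=2$
it contains $\mathrm{SL}_2(\mathbb Z)$, hence a non-abelian free group, so it
is non-amenable.
\end{proof}

\begin{remark}
The only root of unity in $k=\mathbb F_2(t)$ is $1$. So Theorem~\ref{thm} also
shows that the metabelian i.c.c.\ group
$\mathbb F_2(t)\rtimes\mathbb F_2(t)^*$ has the ISR property. The first
amenable i.c.c.\ group with the ISR property and a non-trivial abelian normal
subgroup was constructed in \cite[Theorem A]{ADJS}; that group is not solvable.
\end{remark}

\end{document}
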